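\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\hyp}[3]{\,{}_{2}F_{1}\left(\genfrac{}{}{0pt}{}{#1}{#2}\,;#3\right)}

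\begin{document}
\title[Unitarity of a hypergeometric function transform]
{A short proof of the unitarity of a hypergeometric function transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Groenevelt and Koelink that a certain integral transform,
with a partly $\C^2$-valued hypergeometric kernel, is unitary and diagonalizes a second-order
differential operator. One integration by parts gives the spectral density on the whole real line,
as the current that the resolvent carries off to infinity. The scalar and the matrix-valued weight
are both read off from this formula. Surjectivity and the inversion formula require no further
computation. The proof covers all parameter values, including those with discrete spectrum.
\end{abstract}

\maketitle

\section{Introduction}
A classical property of a differential equation $y''=Qy$ with real $Q$ is that the current
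\[
j(y)=\im(y'\,\overline y)
\]
of any solution is constant. In this paper we use this property to obtain the spectral
decomposition of the operator
\begin{equation}\label{eq:T}
T=(1-x^2)^2\frac{d^2}{dx^2}+(1-x^2)[\be-\al-(\al+\be+4)x]\frac{d}{dx}
+\frac14[\ka^2-(\al+\be+3)^2](1-x^2),
\end{equation}
where $\al,\be>-1$ and $\ka\in\R_{\geq0}\cup i\R_{>0}$. Groenevelt and Koelink
\cite[Theorems 2.2 and 2.4]{GK} showed that $T$ is diagonalized by a unitary integral transform
$\cF$ with a ${}_2F_1$-kernel, and they found the inverse of $\cF$. By the method of \cite{GIK},
which builds on work of Dur\'an and Van Assche \cite{DVA}, this gives orthogonality relations for
matrix-valued analogs of Wilson polynomials.

The proof in \cite{GK} has two parts. First the jump of the Green kernel is computed separately on
each part of the spectrum, which shows that $\cF$ is an isometry. Then surjectivity is proved by
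evaluating limits of truncated inner products of eigenfunctions, for each pair of parts of the
continuous spectrum. This takes asymptotics of $\Ga$-functions, the Riemann--Lebesgue lemma, a
cancellation between singular integrals, and the Dirichlet kernel. Another possible route is the
Weyl--Titchmarsh--Kodaira expansion theorem, see e.g.~\cite[Section XIII.5]{DS},
\cite[Chapter 9]{Te}, \cite{GZ}. Once that theorem has been proved, one still has to compute its
$2\times2$-matrix-valued measure, pass to the hypergeometric solutions, and reduce to a scalar
measure where the rank drops. After a change of variable, $-T$ is the Schr\"odinger operator with
the Rosen--Morse potential \cite{RM}. In this form its spectrum and Green function are given by
Derezi\'nski and Karimi \cite{DK}, and the normalization of the scattering states is studied by
Freitas \cite{Fr}. For a range of parameters with $\ka>1$, orthogonality and completeness relations
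are derived by Gordillo-N\'u\~nez, Alvarez-Nodarse and Quintero \cite{GAQ}. For general potentials
with different limits at $\pm\infty$ we refer to \cite{CK,GNP}.

The proof below uses no expansion theorem, no Weyl matrix, no inner products of generalized
eigenfunctions, and no estimates for large values of the spectral variable. We compute just one
scalar measure, the spectral measure of a compactly supported function $f$. Outside the support of
$f$ the resolvent applied to $f$ is a multiple of a single eigenfunction on either side, so its
outgoing current is known at once. This current is $\pi$ times the spectral density, see
\eqref{eq:flux}, whether the multiplicity is two, one or zero. The point masses come from the poles
of one $\Ga$-function. Since the result is a Plancherel formula on every Borel set, it also implies
the intertwining property and the surjectivity of $\cF$.

The underlying ideas are not new. Expressing a spectral density as an outgoing current is a
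standard device in stationary scattering theory, for which see \cite{Ya}, and \eqref{eq:flux} is
the steplike version of the familiar expansion in Jost solutions, cf.~\cite[Section 4.1]{Ta}. The
localization argument for surjectivity comes from Sturm--Liouville theory,
cf.~\cite[Section 9.3]{Te}. The eigenfunctions and the Green kernel are those of \cite{GK}. Our
contribution is to combine these into a direct proof. It relies on the spectral theorem, Stieltjes
inversion, the self-adjointness of $d^2/dt^2$ on the line, Gauss's connection formula and the
Chu--Vandermonde sum. No result of \cite{GK} is used.

The paper is arranged as follows. Section \ref{sec:transform} contains the definition of $\cF$ and
the statements of the theorems. In Section \ref{sec:matrix} we recall how the matrix-valued
orthogonality relations follow from them. The theorems are proved in Section \ref{sec:proofs},
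which is independent of Section \ref{sec:matrix}.

\medskip
\textbf{Notations.} We put $\N=\{0,1,2,\ldots\}$ and
$\Ga(a_1,\ldots,a_k)=\Ga(a_1)\cdots\Ga(a_k)$. Shifted factorials and hypergeometric functions are
written as in \cite{AAR}. The indicator function of a set $S$ is $1_S$. Numbered references to
\cite{GK} are to the arXiv version.

\section{The spectral decomposition and the integral transform}\label{sec:transform}
This section states the results; their proofs are in Section \ref{sec:proofs}. The reflection
$x\mapsto-x$ interchanges $\al$ and $\be$, so we take $\be\geq\al$ throughout. Let
$\cH=L^2((-1,1),w(x)\,dx)$, where
\[
w(x)=2^{-\al-\be-3}D\,(1-x)^\al(1+x)^\be,\qquad D=\frac{4\Ga(\al+\be+2)}{\Ga(\al+1,\be+1)}.
\]
Let $\mathcal D_0$ be the space of compactly supported $C^1$-functions $f$ on $(-1,1)$ for which
$f'$ is absolutely continuous and $Tf\in\cH$.

\begin{prop}\label{prop:sa}
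The operator $(T,\mathcal D_0)$ is essentially self-adjoint, and the domain of its closure contains
the polynomials.
\end{prop}

From now on $T$ stands for this closure. For $\im\la\geq0$ we put
\[
\de=\sqrt{\la+(\al+1)^2},\qquad \eta=\sqrt{\la+(\be+1)^2},
\]
taking both roots in the closed first quadrant, so that they are continuous in $\la$. Let
\[
\Om_2=\big(-\infty,-(\be+1)^2\big),\qquad \Om_1=\big(-(\be+1)^2,-(\al+1)^2\big).
\]
Both roots are imaginary on $\Om_2$, and only $\de$ is imaginary on $\Om_1$. On
$[-(\al+1)^2,\infty)$ both are real, and $\de+\eta$ increases from
$\sqrt{(\be-\al)(\al+\be+2)}$ to $\infty$. We can therefore define the finite set
\[
\Om_d=\big\{\la_n \mid n\in\N,\ \ka-2n-1>\sqrt{(\be-\al)(\al+\be+2)}\,\big\},
\]
where $\la_n>-(\al+1)^2$ is the solution of
\begin{equation}\label{eq:lan}
\de+\eta=\ka-2n-1.
\end{equation}
For imaginary $\ka$ we take $\Om_d=\emptyset$. We write $\si=\Om_2\cup\Om_1\cup\Om_d$.

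The weights are built from the function
\[
c(x;y)=\frac{\Ga(1+y,-x)}{\Ga\big(\frac12(1+y-x+\ka),\frac12(1+y-x-\ka)\big)}.
\]
They are
\begin{align*}
V(\la)&=\begin{pmatrix}1&\overline{v_{21}}\\ v_{21}&1\end{pmatrix},\qquad
v_{21}=\frac{c(\eta;\de)}{c(-\eta;\de)}, && \la\in\Om_2,\\
v(\la)&=\frac1{c(\de;\eta)c(-\de;\eta)}=\frac1{|c(-\de;\eta)|^2}, && \la\in\Om_1,\\
N_{\la}&=\frac{4\de}{\ka-2n-1}\,\frac{(1+\eta)_n\,\Ga(\ka-n)}{n!\,\Ga(\eta,1+\de+n)},
&& \la=\la_n\in\Om_d.
\end{align*}
The matrix $V(\la)$ is positive definite, see \eqref{eq:reflection}. To treat the three sets
together we put $V(\la)=1$ on $\Om_1\cup\Om_d$, and we define a measure $\nu$ on $\si$ by
\[
d\nu=\frac{d\la}{2\pi D|\eta|}\ \text{ on }\Om_2,\qquad
d\nu=\frac{v(\la)\,d\la}{2\pi D|\de|}\ \text{ on }\Om_1,\qquad
\nu(\{\la_n\})=\frac{N_{\la_n}}{D}.
\]
The Hilbert space $L^2(\V)$ has inner product
$\langle h,k\rangle_\V=\int_\si k^*Vh\,d\nu$; its elements take values in $\C^2$ on $\Om_2$ and in
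$\C$ on the rest of $\si$.

For the kernel of the transform we need the functions
\[
\varphi^\pm_\la(x)=\Big(\frac{1-x}2\Big)^{\frac12(\de-\al-1)}
\Big(\frac{1+x}2\Big)^{\frac12(\pm\eta-\be-1)}
\hyp{\frac12(1+\de\pm\eta-\ka),\frac12(1+\de\pm\eta+\ka)}{1\pm\eta}{\frac{1+x}2}.
\]
Let $\Phi_\la$ be the column vector $(\varphi_\la^+,\varphi_\la^-)^t$ if $\la\in\Om_2$, and let
$\Phi_\la=\varphi^+_\la$ if $\la\in\Om_1\cup\Om_d$. For $f\in\cH$ and $h\in L^2(\V)$ we set
\begin{equation}\label{eq:FG}
(\cF f)(\la)=\int_{-1}^1f(x)\Phi_\la(x)w(x)\,dx,\qquad
(\cG h)(x)=\int_\si\Phi_\la(x)^*V(\la)h(\la)\,d\nu(\la),
\end{equation}
whenever the integrals converge. The next two theorems are due to Groenevelt and Koelink.

\begin{thm}\label{thm:F}
The transform $\cF$ has a unique extension to a unitary operator $\cH\to L^2(\V)$. It satisfies
$\cF T=M\cF$, where $M$ is multiplication by $\la$ on its maximal domain.
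\end{thm}

\begin{thm}\label{thm:G}
The transform $\cG$ has a unique bounded extension $L^2(\V)\to\cH$, and this extension is
$\cF^{-1}$.
\end{thm}

\begin{rem}
Our formulas differ from those printed in \cite[Section 2]{GK} in three details.

(i) There $\Om_d$ is described as the set of real solutions of \eqref{eq:lan}, and it is indexed by
$n\leq\frac12(\ka-1)$. A solution exists only if $\ka-2n-1\geq\sqrt{(\be-\al)(\al+\be+2)}$. In case
of equality it is $-(\al+1)^2$, which carries no mass by Proposition \ref{prop:disc}. The range of
$n$ used here agrees with \cite{GAQ}.

(ii) In the closed formula for $N_{\la_n}$ we have simplified $(-1)^n\Ga(-\eta)/\Ga(-\eta-n)$ to
$(1+\eta)_n$, which also makes sense if $\eta$ is an integer.

(iii) Euler's transformation shows that $\Phi_\la$ is real on $\Om_1\cup\Om_d$, and that
$\Phi_\la^*=(\varphi_\la^-\ \ \varphi_\la^+)$ on $\Om_2$. So $\cG$ is the transform of
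\cite[Sections 4.5 and 4.6]{GK}. In \cite[Section 2]{GK} the two entries of this row are
interchanged by a misprint.
\end{rem}

Applying the unitary operator $\cG$ to the functions $1_{\{\la_n\}}$ gives the following relations.

\begin{cor}
For $\la_m,\la_n\in\Om_d$ we have
$\langle\Phi_{\la_m},\Phi_{\la_n}\rangle=\de_{mn}D/N_{\la_n}$.
\end{cor}

\section{Matrix-valued orthogonality relations}\label{sec:matrix}
We recall from \cite{GIK,GK} how Theorem \ref{thm:F} leads to \cite[Theorem 3.4]{GK}. Let $p_n$,
$n\in\N$, be the orthonormal Jacobi polynomials in $\cH$. By \eqref{eq:T}, $Tx^n$ is a polynomial
of degree at most $n+2$, in which $x^{n+2}$ has coefficient
$\frac14[(2n+\al+\be+3)^2-\ka^2]$. Since $T$ is real and symmetric,
\[
Tp_n=a_np_{n+2}+b_np_{n+1}+c_np_n+b_{n-1}p_{n-1}+a_{n-2}p_{n-2}
\]
with real coefficients, where terms with a negative index are zero. In this section only, we assume
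$\ka\notin\al+\be+3+2\N$. This says that all $a_n$ are nonzero, which is needed to define
polynomials $P_n$ by $P_{-1}=0$, $P_0=I$ and
\begin{equation}\label{eq:rec}
\begin{gathered}
\la P_n(\la)=A_nP_{n+1}(\la)+B_nP_n(\la)+A_{n-1}^*P_{n-1}(\la),\\
A_n=\begin{pmatrix}a_{2n}&0\\ b_{2n+1}&a_{2n+1}\end{pmatrix},\qquad
B_n=\begin{pmatrix}c_{2n}&b_{2n}\\ b_{2n}&c_{2n+1}\end{pmatrix}.
\end{gathered}
\end{equation}
Let $U_n(\la)$ be the matrix with rows $(\cF p_{2n})(\la)^t$ and $(\cF p_{2n+1})(\la)^t$.

\begin{thm}
For $m,n\in\N$,
\[
\int_\si P_m\,\big(U_0V^tU_0^*\big)\,P_n^*\,d\nu=\de_{mn}I.
\]
\end{thm}
\begin{proof}
Because $\cF T=M\cF$, the matrices $U_n$ satisfy \eqref{eq:rec}, so $U_n=P_nU_0$ almost everywhere.
For $k,l\in\{0,1\}$ the $(k,l)$-entry of $\int_\si U_mV^tU_n^*\,d\nu$ is
$\langle\cF p_{2m+k},\cF p_{2n+l}\rangle_\V=\de_{mn}\de_{kl}$.
\end{proof}

\section{Proofs for Section \ref{sec:transform}}\label{sec:proofs}

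\subsection{Eigenfunctions}
We substitute $x=\tanh t$ and put $z=\frac12(1+x)=e^{2t}/(1+e^{2t})$. A prime denotes $d/dt$, so
$z'=2z(1-z)$. For $p,r\in\C$ let
\[
\rho_{p,r}=z^{p/2}(1-z)^{r/2},\qquad q_{p,r}=p^2(1-z)+r^2z+(1-\ka^2)z(1-z).
\]
Then $\rho_{p,r}'/\rho_{p,r}=p-(p+r)z$ and
$\rho_{p,r}''/\rho_{p,r}=q_{p,r}+[\ka^2-(p+r+1)^2]z(1-z)$. Hence
\begin{multline}\label{eq:conj}
\Big(\frac{d^2}{dt^2}-q_{p,r}\Big)(\rho_{p,r}\,y)\\
=4z(1-z)\rho_{p,r}\Big(z(1-z)\frac{d^2y}{dz^2}+[1+p-(p+r+2)z]\frac{dy}{dz}
+\frac{\ka^2-(p+r+1)^2}4\,y\Big).
\end{multline}
We use this identity for two choices of $(p,r)$.

\begin{proof}[Proof of Proposition \ref{prop:sa}]
Take $(p,r)=(\be+1,\al+1)$, and write $\rho$ and $q$ for the corresponding functions. The right
hand side of \eqref{eq:conj} is then $\rho\,Ty$. Since $w\,dx=\frac12D\rho^2\,dt$, the map
$Jf=\sqrt{D/2}\,\rho f$ is unitary from $\cH$ onto $L^2(\R,dt)$, and it transforms $T$ into
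\[
H=\frac{d^2}{dt^2}-q.
\]
The function $q$ is real and bounded. So $H$, like $d^2/dt^2$, is self-adjoint on the Sobolev space
$\{u\in L^2(\R)\mid u''\in L^2(\R)\}$, and the compactly supported elements of this space form a
core. This core is $J\mathcal D_0$. If $f$ is a polynomial, then $Jf$ and its derivatives decay
exponentially, so $Jf$ lies in the Sobolev space.
\end{proof}

Next let $\im\la\geq0$ and take $(p,r)=(\eta,\de)$. Then $q_{\eta,\de}=q+\la$, and on the right of
\eqref{eq:conj} we find the hypergeometric operator with lower parameter $1+\eta$ and upper
parameters
\[
a=\tfrac12(1+\de+\eta-\ka),\qquad b=\tfrac12(1+\de+\eta+\ka).
\]
So the equation $y''=(q+\la)y$ has the solutions
\begin{gather*}
\phi^+=\rho_{\eta,\de}\hyp{a,b}{1+\eta}{z},\qquad
\psi=\rho_{\eta,\de}\hyp{a,b}{1+\de}{1-z},\\
\phi^-=\rho_{\eta,\de}\,z^{-\eta}\hyp{a-\eta,b-\eta}{1-\eta}{z}\qquad(\eta\notin\Z).
\end{gather*}
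Note that $\phi^\pm=\rho\,\varphi_\la^\pm$. The functions $\phi^+,\psi$ and their $t$-derivatives
are jointly continuous in $(t,\la)$ for $\im\la\geq0$. The leading terms of the series give
\begin{equation}\label{eq:asym}
\begin{aligned}
\big(\phi^\pm,(\phi^\pm)'\big)&=e^{\pm\eta t}\big((1,\pm\eta)+o(1)\big),&& t\to-\infty,\\
(\psi,\psi')&=e^{-\de t}\big((1,-\de)+o(1)\big),&& t\to+\infty.
\end{aligned}
\end{equation}
Gauss's connection formula \cite[(2.3.11)]{AAR} for the three series above reads
\begin{equation}\label{eq:gauss}
\psi=\frac{\Ga(1+\de,-\eta)}{\Ga(a-\eta,b-\eta)}\,\phi^++\frac{\Ga(1+\de,\eta)}{\Ga(a,b)}\,\phi^-
=c(\eta;\de)\phi^++c(-\eta;\de)\phi^-,\qquad\eta\notin\Z.
\end{equation}

\begin{lem}\label{lem:W}
For $\im\la\geq0$ the Wronskian $W=(\phi^+)'\psi-\phi^+\psi'$ equals
\[
W=\frac{2\Ga(1+\de,1+\eta)}{\Ga(a,b)}.
\]
Its set of zeros $Z$ consists of $\Om_d$ and possibly the point $-(\al+1)^2$.
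\end{lem}
\begin{proof}
The Wronskian of $\phi^+$ and $\phi^-$ is $2\eta$ by \eqref{eq:asym}, so \eqref{eq:gauss} gives
$W=2\eta\,c(-\eta;\de)$. This is the stated formula, and it extends to integer $\eta$ by
continuity. Since $\re b>0$, we have $W=0$ exactly if $a=-n$ with $n\in\N$, which is
\eqref{eq:lan}. As $\de$ and $\eta$ lie in the closed first quadrant, this equation forces $\ka$ to
be real, and then also $\de$ and $\eta$. Thus $\la\geq-(\al+1)^2$.
\end{proof}

\subsection{The resolvent}
Let $E$ be the projection-valued measure of $T$. Until Section \ref{ssec:transform} we fix
$f\in\cH$ with compact support in $(-1,1)$, and we determine the measure $\mu(S)=\|E(S)f\|^2$. Put
$g=Jf$ and $(g,y)=\int_\R g\,y\,dt$. Then
\begin{equation}\label{eq:scale}
(g,\phi^\pm)=\sqrt{2/D}\int_{-1}^1f\varphi_\la^\pm w\,dx.
\end{equation}
For $\im\la\geq0$ and $\la\notin Z$ we define
\begin{equation}\label{eq:u}
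u(t)=\frac1W\Big(\psi(t)\int_{-\infty}^tg\phi^+\,ds+\phi^+(t)\int_t^\infty g\psi\,ds\Big),
\qquad m(\la)=\int_\R u\,\overline g\,dt.
\end{equation}
Differentiating twice gives $u''=(q+\la)u-g$. To the right of the support of $g$ we have
$u=(g,\phi^+)\psi/W$, and to the left of it $u=(g,\psi)\phi^+/W$. By \eqref{eq:u}, the product $Wm$
extends continuously to the whole half-plane $\im\la\geq0$.

If $\im\la>0$, then $\re\de,\re\eta>0$, so $u$ and $u''$ are in $L^2(\R)$ by \eqref{eq:asym}. Hence
$u=(\la-H)^{-1}g$, and the spectral theorem gives
\[
m(\la)=\int_\R\frac{d\mu(s)}{\la-s},\qquad\im\la>0.
\]
We recover $\mu$ by Stieltjes inversion:
\begin{equation}\label{eq:stieltjes}
d\mu=-\frac1\pi\im m(\la)\,d\la\ \text{ on }\R\setminus Z,\qquad
\mu(\{\la\})=\lim_{\eps\downarrow0}i\eps\,m(\la+i\eps).
\end{equation}
Indeed, $-\frac1\pi\im m(\,\cdot+i\eps)$ is the Poisson integral of $\mu$. As $\eps\downarrow0$ it
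tends weakly to $\mu$, and locally uniformly on $\R\setminus Z$ to $-\frac1\pi\im m$. The second
formula holds by dominated convergence.

\subsection{The continuous spectrum}
The following lemma is the main step.

\begin{lem}\label{lem:flux}
On $\R\setminus Z$ the measure $\mu$ has density
\begin{equation}\label{eq:flux}
\frac{d\mu}{d\la}=\frac{|(g,\phi^+)|^2\im\de+|(g,\psi)|^2\im\eta}{\pi|W|^2}.
\end{equation}
\end{lem}
\begin{proof}
For real $\la$ the current $j(y)=\im(y'\overline y)$ of a solution of $y''=(q+\la)y$ is constant.
So $j(\phi^+)=\im\eta$ and $j(\psi)=-\im\de$ by \eqref{eq:asym}. For $u$ we have
$j(u)'=\im(u''\overline u)=\im(u\overline g)$. Integrating over an interval containing the support
of $g$ gives
\[
\im m(\la)=\frac{|(g,\phi^+)|^2}{|W|^2}\,j(\psi)-\frac{|(g,\psi)|^2}{|W|^2}\,j(\phi^+).
\]
Now apply \eqref{eq:stieltjes}.
\end{proof}

\begin{prop}\label{prop:cont}
On $\Om_1\cup\Om_2$ we have $d\mu=(\cF f)^*V(\cF f)\,d\nu$, and $\mu$ vanishes on the rest of
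$\R\setminus Z$.
\end{prop}
\begin{proof}
For $\la>-(\al+1)^2$ both terms in \eqref{eq:flux} vanish. On $\Om_1$ only the first term remains,
and $W=2\de\,c(-\de;\eta)$, so the density is $v(\la)|(g,\phi^+)|^2/(4\pi|\de|)$.

On $\Om_2$ we write \eqref{eq:gauss} as $\psi/W=(v_{21}\phi^++\phi^-)/(2\eta)$. We compare the
currents of both sides, evaluating the one on the right as $t\to-\infty$ by \eqref{eq:asym}, and
obtain
\begin{equation}\label{eq:reflection}
\frac{|\de|}{|W|^2}=\frac{1-|v_{21}|^2}{4|\eta|}.
\end{equation}
In particular $|v_{21}|<1$, so $V$ is positive definite. With $\xi_\pm=(g,\phi^\pm)$ and
$\xi=(\xi_+,\xi_-)^t$ the density \eqref{eq:flux} becomes
\[
\frac{(1-|v_{21}|^2)|\xi_+|^2+|v_{21}\xi_++\xi_-|^2}{4\pi|\eta|}=\frac{\xi^*V\xi}{4\pi|\eta|}.
\]
On both intervals the result now follows from \eqref{eq:scale}.
\end{proof}

\subsection{The discrete spectrum}
It remains to find $\mu$ on the finite set $Z$.

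\begin{prop}\label{prop:disc}
For $\la_n\in\Om_d$ we have $\mu(\{\la_n\})=|(\cF f)(\la_n)|^2N_{\la_n}/D$, and
$\mu(Z\setminus\Om_d)=0$.
\end{prop}
\begin{proof}
Let $\la_*\in Z$, so that $\ka$ is real, and $a=-n$, $b=\ka-n$ at $\la_*$ for some $n\in\N$. For
$\la=\la_*+i\eps$ we factor
\[
i\eps\,m(\la)=\frac{i\eps}{a+n}\cdot\frac{(a+n)\Ga(a,b)}{2\Ga(1+\de,1+\eta)}\cdot Wm(\la).
\]
The last two factors have finite limits as $\eps\downarrow0$, since $(a+n)\Ga(a)\to(-1)^n/n!$. If
$\la_*=-(\al+1)^2$, then $|a+n|\geq\frac12\im\de=\sqrt{\eps/8}$. So the first factor tends to $0$,
and $\mu(\{\la_*\})=0$.

If $\la_*=\la_n\in\Om_d$, the first factor tends to $(da/d\la)^{-1}=4\de\eta/(\ka-2n-1)$, where
from here on everything is evaluated at $\la_n$. Since $W=0$, we have $\psi=\ga\phi^+$ for some
$\ga$. Letting $z\to0$ and using the Chu--Vandermonde sum
${}_2F_1(-n,b;c;1)=(c-b)_n/(c)_n$, we find
\[
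\ga=\hyp{-n,\ka-n}{1+\de}{1}=\frac{(-\eta-n)_n}{(1+\de)_n}=(-1)^n\frac{(1+\eta)_n}{(1+\de)_n}.
\]
As $\phi^+$ is real, \eqref{eq:u} shows that the third factor tends to $\ga|(g,\phi^+)|^2$. By
\eqref{eq:stieltjes},
\[
\mu(\{\la_n\})=\frac{4\de\eta}{\ka-2n-1}\cdot\frac{\Ga(\ka-n)}{2\,n!\,\Ga(1+\de,1+\eta)}\cdot
\frac{(1+\eta)_n}{(1+\de)_n}\,|(g,\phi^+)|^2=\frac{N_{\la_n}}2\,|(g,\phi^+)|^2,
\]
and \eqref{eq:scale} completes the proof.
\end{proof}

\subsection{The integral transform}\label{ssec:transform}
Propositions \ref{prop:cont} and \ref{prop:disc} together say that
\begin{equation}\label{eq:local}
\|E(S)f\|=\|1_S\,\cF f\|_\V
\end{equation}
for every Borel set $S\subset\R$ and every compactly supported $f\in\cH$. Both theorems follow from
this identity.

\begin{proof}[Proof of Theorem \ref{thm:F}]
Taking $S=\R$, we see that $\cF$ extends uniquely from the compactly supported functions to an
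isometry $\cH\to L^2(\V)$. By continuity \eqref{eq:local} holds for all $f\in\cH$. The extension is
still given by \eqref{eq:FG} at almost every point where that integral converges. To see this,
truncate $f$ to compact intervals exhausting $(-1,1)$, and pass to a subsequence along which the
transforms converge $\nu$-almost everywhere.

Let $S^c=\R\setminus S$. Since $E(S)E(S^c)=0$, \eqref{eq:local} shows that $\cF E(S)f$ vanishes on
$S^c$ and that $\cF E(S^c)f$ vanishes on $S$. Their sum is $\cF f$, so
\begin{equation}\label{eq:intertwine}
\cF E(S)f=1_S\,\cF f.
\end{equation}

Suppose that $h\in L^2(\V)$ is orthogonal to the range of $\cF$. By \eqref{eq:intertwine},
$\int_Sh^*V\,\cF f\,d\nu=0$ for all $S$, so for each $f$ we have $h^*V\,\cF f=0$ almost everywhere.
Let $f$ run through the indicator functions of the countably many compact intervals in $(-1,1)$
with rational endpoints. For $\la$ outside a single $\nu$-null set, the continuous function
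\[
x\mapsto h(\la)^*V(\la)\Phi_\la(x)w(x)
\]
has integral zero over all these intervals, so it vanishes identically. The entries of $\Phi_\la$
are linearly independent by \eqref{eq:asym}, and $V(\la)$ is invertible. Hence $h=0$, and $\cF$ is
unitary.

By \eqref{eq:intertwine} the self-adjoint operators $\cF T\cF^{-1}$ and $M$ have the same
projection-valued measure, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Let $h\in L^2(\V)$ vanish outside a compact subset $K$ of $\si$, and let $f\in\cH$ have compact
support. Then $\nu(K)<\infty$, the function $Vh$ is $\nu$-integrable, and $\Phi_\la(x)$ is bounded
for $\la\in K$ and $x$ in the support of $f$. By Theorem \ref{thm:F} and Fubini's theorem,
\[
\langle\cF^{-1}h,f\rangle=\int_\si(\cF f)^*Vh\,d\nu=\int_{-1}^1(\cG h)(x)\overline{f(x)}\,w(x)\,dx.
\]
So $\cG h=\cF^{-1}h$ for all such $h$, and these form a dense subspace of $L^2(\V)$. For general
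$h$, truncation to compact sets exhausting $\si$ shows as before that the integral $\cG h$ equals
$\cF^{-1}h$ at almost every point where it converges.
\end{proof}

\end{document}
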